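\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}

\title{Uniqueness of traveling wave solutions of parabolic-parabolic chemotaxis systems and its sharp threshold at large speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper deals with traveling wave solutions of the chemotaxis system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-v+u,& x\in\R^N.
\end{cases}
\]
Salako and Shen constructed waves connecting $(\frac ab,\frac ab)$ and $(0,0)$ under conditions that include $\chi<\frac b2$. For $c\ge2\sqrt a$, let $\chi^*(c)$ be the largest sensitivity below which, up to translation, exactly one bounded positive wave of speed $c$ invades $(0,0)$, and this wave tends to $(\frac ab,\frac ab)$ behind the front. We prove that $\chi^*(c)\ge\frac b2$ for every $c\ge2\sqrt a$ when $\tau\ge1$, and that $\inf_c\chi^*(c)/c^2>0$ for every $\tau>0$. When $0<a\tau<1$ we find the exact asymptotics
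\[
\lim_{c\to\infty}\frac{\chi^*(c)}{c^2}=\frac{b}{a^2}\,k_0(a\tau),
\]
where $k_0(a\tau)\in(6,\infty)$ is determined by an explicit planar quadratic system. Uniqueness and convergence behind the front both fail just above this threshold.
\end{abstract}

\section{Introduction}

The model of Keller and Segel \cite{KeSe} describes a population that moves up the gradient of a chemical which it produces. With logistic growth it reads
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-v+u,& x\in\R^N,
\end{cases}
\end{equation}
where $a,b,\chi>0$ and $\tau\ge0$. For $\chi=0$ the first equation is the Fisher--KPP equation \cite{Fis,KPP}. It has exactly one wave of each speed $c\ge2\sqrt a$, and this wave connects $\frac ab$ and $0$. Our aim is to find out for which $\chi$ this description remains valid.

A solution $(U,V)(x\cdot\xi-ct)$, $\xi\in S^{N-1}$, of \eqref{main} satisfies
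\begin{equation}\label{tw}
U''+cU'-\chi(UV')'+U(a-bU)=0,\qquad V''+\tau cV'-V+U=0 .
\end{equation}
By a \emph{front} of speed $c$ we mean a bounded positive solution of \eqref{tw} on $\R$ that tends to $(0,0)$ at $+\infty$. No decay rate and no limit at $-\infty$ are prescribed. A front is \emph{connecting} if it tends to $(\frac ab,\frac ab)$ at $-\infty$. Fronts are counted up to translation.

We first recall what is known. Salako and Shen \cite[Theorem C]{SaSh1} found connecting fronts for $\tau>0$, $\chi<\chi_\tau^*<\frac b2$ and $c$ in a bounded interval, on which $\chi(2+\tau c)<b$. They also showed that there is none with $c<2\sqrt a$. Later they obtained the following result \cite{SaSh2}.
\begin{itemize}
\item \emph{If $\chi<\frac b2$ and $\tau\ge\frac12(1-\frac1a)_+$, then a connecting front exists for every $c\ge2\sqrt a$.}
\end{itemize}
For $\tau=0$, see \cite{NaPeRy,SaShXu}. In that case Henderson and Rezek \cite{HeRe} constructed a front of some speed for every $\chi$, without identifying its behavior at $-\infty$. Also for $\tau=0$, Shen \cite{Sh} proved uniqueness among connecting fronts with prescribed decay, for restricted $\chi$ and speeds above a threshold larger than $2\sqrt a$. We know of no uniqueness theorem for fronts of \eqref{main} with $\tau>0$.

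Throughout the paper,
\begin{equation}\label{par}
\Lambda=\sqrt{\tau^2c^2+4},\qquad g=\frac{a\chi}{bc\Lambda},\qquad \ell=\frac{2c}{a(\Lambda+\tau c)},\qquad \theta=a\tau,\qquad k=\frac{a^2\chi}{bc^2}.
\end{equation}
Our first two theorems apply to all speeds, including the minimal one.

\medskip
\noindent{\bf Theorem A.} {\it Let $\tau\ge\frac35$, $c\ge2\sqrt a$ and $0<\chi<\frac b2\min\{1,\frac\Lambda c\}$. Then there is exactly one front of speed $c$, and it is connecting. In particular, this holds for all $\chi<\frac b2$ and all $c\ge2\sqrt a$ when $\tau\ge1$.}

\medskip
\noindent{\bf Theorem B.} {\it There is an absolute constant $\delta_0>0$ such that, if $\tau\ge0$, $c\ge2\sqrt a$ and $g\sqrt{1+\ell}\le\delta_0$, then there is exactly one front of speed $c$, and it is connecting.}

\medskip
\noindent{\bf Remark 1.}
\begin{description}
\item[(i)] Since $\Lambda(2+\tau c)\ge4\tau c$, Theorem A covers the whole range of \cite[Theorem C]{SaSh1} when $\tau\ge\frac35$. The decay rate obtained there is shared by every front with $c>2\sqrt a$, whatever the parameters (Lemma \ref{decay}).
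\item[(ii)] For $\tau>0$ we have $g\le k/\theta$ and $\ell\le1/\theta$. Hence Theorem B applies whenever
\begin{equation}\label{smallk}
k\le\delta_0\,\theta^{3/2}(1+\theta)^{-1/2}.
\end{equation}
For arbitrary $a,b,\chi$, it therefore covers all $c\ge2\sqrt a$ once $\tau$ is large.
\end{description}

Let $\chi^*(c)$ be the supremum of the numbers $\chi_1$ such that, for all $0<\chi<\chi_1$, there is exactly one front of speed $c$ and it is connecting. By \eqref{smallk}, $\chi^*(c)$ grows at least like $c^2$. To find the constant, consider
\begin{equation}\label{planar}
\dot u=u\big(B+\theta(u-1)\big),\qquad \dot B=B(1-B)+ku(1-u).
\end{equation}
The origin is a saddle. Let $\Gamma_k$ be the branch of its stable manifold in $\{u>0\}$, and put
\[
k_0=k_0(\theta)=\inf\{k>0:\ \Gamma_k\text{ meets the line }B=1\}.
\]
We will see that $1<k_0<\infty$, and that $k_0>6$ if $\theta<1$. The following is our main result.

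\medskip
\noindent{\bf Theorem C.} {\it Fix $a,b,\tau>0$.
\begin{itemize}
\item[(1)] For every $k'<k_0$ there is $c_0$ such that, if $c\ge c_0$ and $0<\chi\le k'bc^2/a^2$, then there is exactly one front of speed $c$, and it is connecting.
\item[(2)] Let $a\tau<1$ and $k>k_0$. If $c$ is large and $\chi=kbc^2/a^2$, then there is a front of speed $c$ with
\[
0<\liminf_{x\to-\infty}U(x)<\frac ab<\limsup_{x\to-\infty}U(x).
\]
\item[(3)] Let $a\tau<1$. There is $k_1>k_0$, with $k_1\ge\frac92(1+\tau)^2$, such that if $k_0<k<k_1$, $c$ is large and $\chi=kbc^2/a^2$, then there are infinitely many connecting fronts of speed $c$.
\end{itemize}
In particular, $\lim_{c\to\infty}\chi^*(c)/c^2=bk_0/a^2$ when $a\tau<1$.}

\medskip
\noindent{\bf Remark 2.}
\begin{description}
\item[(i)] As $\chi\to\infty$, the front is unique and connecting for all $c\ge(1+o(1))\,a\sqrt{\chi/(bk_0)}$, and for $a\tau<1$ this constant cannot be lowered. This reaches far beyond the value $\chi=\frac ba(1+\sqrt a)^2$ at which $(\frac ab,\frac ab)$ becomes linearly unstable.
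\item[(ii)] The variable $B$ stands for $\chi V'/c$. Thus the threshold is reached when the chemotactic velocity behind the front catches up with the wave.
\item[(iii)] We do not determine the asymptotics of $\chi^*$ for $a\tau\ge1$, and we do not compute $\delta_0$. Nor do we decide whether at least one connecting front exists for every $\chi$ and every $c\ge2\sqrt a$.
\end{description}

Instead of the sub- and super-solutions of \cite{SaSh1,SaSh2}, we use a four-dimensional system for $U$, its flux, and the two one-sided averages of $U$ that appear in the formula for $V$ in \cite{SaSh2}. Our a priori bound uses a uniformly local $L^2$ estimate, an idea taken from \cite{HeRe}. Theorem A follows from a monotone quantity attached to a pair of fronts. Theorem C uses the large-speed scaling of Canosa \cite{Ca} and the theorems of Tikhonov and Fenichel; see \cite{AvHoSc,HaHePe} for other singular limits of Keller--Segel waves. The additional fronts consist of pulses separated by nearly empty intervals. We construct them by combining a delayed loss of stability with the method of stretching along paths (cf.\ \cite{PaZa}).

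Section 2 introduces the four-dimensional system. Theorems A and B are proved in Section 3. Section 4 treats the limit systems for large speeds, and Theorem C is proved in Section 5.

\section{Dynamics of the induced first order system}

In this section we rewrite \eqref{tw} and derive the estimates used later. Let $c\ge2\sqrt a$, $\lambda_{1,2}=\frac12(\Lambda\pm\tau c)$, and
\[
\ep=\frac a{c^2}\in\Big(0,\frac14\Big],\qquad \al=\frac{c\lambda_1}a,\qquad s=\frac{ax}c .
\]
Then $\ell=c\lambda_2/a$, $\ep(\al-\ell)=\tau$ and $g(\al+\ell)=\chi/b$. From now on $u(s)=\frac baU(x)$, and
\begin{equation}\label{av}
y(s)=\al\int_0^\infty e^{-\al t}u(s-t)\,dt,\qquad z(s)=\ell\int_0^\infty e^{-\ell t}u(s+t)\,dt .
\end{equation}
The bounded solution of the second equation in \eqref{tw} is $V=\frac{a}{b\Lambda}(\lambda_2y+\lambda_1z)$, so that
\[
B:=\chi V_x/c=g(z-y).
\]
With $p=\ep u'+u(1-B)$, system \eqref{tw} becomes
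\begin{equation}\label{S}
\ep u'=p-u(1-B),\qquad y'=\al(u-y),\qquad p'=u(u-1),\qquad z'=\ell(z-u).
\end{equation}
Write $w=(u,y,p,z)$ and $E=(1,1,1,1)$. We call a solution \emph{admissible} if it is bounded on $\R$ and $u\ge0$. It then satisfies \eqref{av}. If $u$ vanishes at a point, so do $u'$ and $p$, and hence $w\equiv0$. Fronts correspond exactly to the nonzero admissible solutions with $w(+\infty)=0$, and connecting fronts to those with $w(-\infty)=E$.

Where $u>0$, the quotient $W=p/u$ satisfies
\begin{equation}\label{W}
\ep u'/u=W-1+B,\qquad \ep W'=W(1-B-W)-\ep(1-u).
\end{equation}
In Sections 2 and 3 we regard $\ep\in(0,\frac14]$, $\al\ge\ell>0$ and $g\ge0$ as independent parameters. The eigenvalues at the origin are $-m_1,-m_2,-\al,\ell$, where $m_1\le\rho:=\frac1{2\ep}\le m_2$ are the roots of $\ep m^2-m+1=0$. The unstable manifold of the origin is the $z$-axis.

\begin{lem}\label{bounds}
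Let $w\not\equiv0$ be admissible and let $Z=31\sqrt{(1+\ell)(1+g)}$.
\begin{itemize}
\item[(1)] $\limsup_{s\to-\infty}u\ge1$.
\item[(2)] $z\le Z$, \ $-gZ\le p\le1+g\sup y$, \ and \ $(1-g\sup z)\sup u\le1+g\sup u$.
\item[(3)] If $g$, $\ell$, $\ep\al$ and $1/(\ep\al)$ are at most $L$, then $|w|\le C(L)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise $p'\le-\eta u$ near $-\infty$ for some $\eta>0$. Then $u$ is integrable there, so $u\to0$ and $w\to0$ at $-\infty$. Thus $w$ lies on the $z$-axis, which is impossible.

(2) Let $r=\min\{1,\frac\ell2,\frac1{8g}\}$ and $\Psi(s)=\operatorname{sech}(r(s-s_0))$. Then $|\Psi'|\le r\Psi$ and $|\Psi''|\le r^2\Psi$. By \eqref{av} and Jensen's inequality, $\int\Psi y^2$ and $\int\Psi z^2$ are at most $2\int\Psi u^2$. Therefore
\[
\int\Psi(u^2-u)=-\int\Psi'p=\ep\int\Psi''u-\int\Psi'u(1-B)\le2\int\Psi u+\frac12\int\Psi u^2 .
\]
It follows that $\int\Psi u^2\le6\int\Psi u$, and so $\int\Psi u^2\le36\pi/r$. Hence $z(s_0)^2\le\ell\int\Psi u^2\le Z^2$.

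The closure of the orbit is compact and consists of admissible orbits, and we take extrema over this set. At an extremum of $p$, either $u=p=0$, or else $u=1$, $p''=u'$ and $p=\ep u'+1-B$. This gives both bounds for $p$. At a maximum of $u$ we have $u(1-B)=p$, which gives the last inequality.

(3) The function $F=u+\frac{g}{2\ep\al}(y-Z)^2$ satisfies $\ep F'\le p-u-gy(y-Z)$. At its maximum we get $u+\frac g2(y-Z)^2\le1+g\sup y+\frac g2Z^2$. Hence $\sup F\le C(1+\sqrt{\sup F})$. This bounds $u$, and then $y$ and $p$.
\end{proof}

Next, let $u,y,z$ be functions of any sign that satisfy the second and fourth equations of \eqref{S}. Put
\[
v=\frac z\ell+\frac y\al,\qquad \Pi(y,z)=\frac{\al\ell v^2-(z-y)^2}{2(\al+\ell)} .
\]
Then $v'=z-y$ and $v''=\al\ell v-(\al-\ell)v'-(\al+\ell)u$, so $\Pi'=uv'+\frac{\al-\ell}{\al+\ell}v'^2$. Consequently
\begin{equation}\label{pass}
\Pi'+\nu\Pi\ge u(z-y)\qquad\text{whenever }0\le\ep\nu\le2\tau .
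\end{equation}

\begin{lem}\label{decay}
Let $w$ be a front. If $\ep<\frac14$, then $e^{m_1s}u\to C_1>0$ and $W\to\ep m_2$ as $s\to\infty$. If $\ep=\frac14$, then $e^{2s}u=C_1s+O(1)$ with $C_1>0$, and $W=\frac12+\frac1{4s}+O(s^{-2})$.
\end{lem}

\begin{proof}
Put $\tilde\Pi=\Pi$ if $\tau>\frac12$, and $\tilde\Pi=yz/\al$ otherwise. In the second case
\[
\tilde\Pi'+\rho\tilde\Pi=u(z-y)+\Big(1-\frac\ell\al\Big)uy+(\rho-\al+\ell)\frac{yz}\al .
\]
In both cases, therefore, $\tilde\Pi'+\rho\tilde\Pi\ge u(z-y)$ and $\tilde\Pi\le Cz(y+z)$. The function $R=p-\frac u2+\rho g\tilde\Pi$ then satisfies $R'+\rho R\ge u^2+(\frac\rho2-1)u>0$. So $e^{\rho s}R$ is positive and increasing.

The origin is hyperbolic, so $w$ decays exponentially. Thus $(u,p)$ solves a linear system that is an exponentially decaying perturbation of $\ep u'=p-u$, $p'=-u$. We apply standard asymptotic integration \cite[Chapter 3]{CoLe}. If $\ep<\frac14$, then $e^{m_is}(u,p)\to C_1(1,1-\ep m_i)$ with $C_1>0$ for $i=1$ or $i=2$. If $\ep=\frac14$, then $e^{2s}u=C_1s+C_2$ and $e^{2s}(p-\frac u2)=\frac14C_1$ up to exponentially small errors, with $C_1\ge0$.

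If $i=2$, or if $C_1=0$, then $z=O(e^{-\rho s})$ and $\limsup_{s\to\infty}e^{\rho s}R\le0$. This is a contradiction, and the lemma follows.
\end{proof}

\section{Uniqueness for all speeds}

In this section we prove Theorems A and B.

\subsection{Proof of Theorem A}

The hypotheses give $g(\al+\ell)\le\frac12$ and $g\le\frac\ep2\le\frac18$. We first sharpen the bounds of Section 2.

\begin{lem}\label{Abounds}
Under the hypotheses of Theorem A, every front satisfies
\[
|B|\le0.18,\qquad \tfrac12<W<\tfrac32,\qquad u<\tfrac95W,\qquad \liminf_{s\to-\infty}u\ge\tfrac12 .
\]
\end{lem}

\begin{proof}
We have
\[
\ep u''+(1-B)u'=u(u-1+B'),\qquad B'=g\ell(z-u)+g\al(y-u).
\]
Let $M=\sup u$. Since $B'\ge-\frac u2$, evaluation at a maximum over the orbit closure gives $M\le2$. By Lemma \ref{bounds}(2), $M^2-7M+8\ge0$. Hence $M\le1.44$ and $|B|\le gM\le0.18$.

Since $B'\le\frac12(M-u)$, we have $u''<0$ at every critical point with $u\le\frac12$. If $u\le\frac12$ and $u'\ge0$ at some point, then $u$ is increasing to the left of that point, contrary to Lemma \ref{bounds}(1). So $u'<0$ wherever $u\le\frac12$. This gives $z\le3u$ on $\R$ and, with Lemma \ref{bounds}(1), the last assertion.

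By \eqref{W}, $\ep W'\ge\ep u-\frac B2\ge\frac14\ep u>0$ whenever $W=\frac12$. If $W\le\frac12$ at some point, the same then holds to its left. There $\ep u'/u\le-0.32$, contradicting boundedness. Hence $W>\frac12$.

At a zero of $F=W-\frac59u$ we have $u>0.9$, $W\le0.8$, and
\[
\ep F'=2W(1-B-W)-\ep(1-u)>0,
\]
as one sees by treating $u\ge1$ and $u<1$ separately. If $F\le0$ at some point, then $\ep u'/u\le-0.02$ to its left, which is again impossible. Finally, $\ep W'\le-W^2/10$ when $W\ge\frac32$, so such values would force $W$ to blow up backward in $s$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A connecting front exists by the result of \cite{SaSh2} quoted above. Let $w_1,w_2$ be two fronts. By Lemma \ref{decay} we may translate them so that $u_2/u_1\to1$ at $+\infty$. Put
\[
G=\sqrt{u_1u_2},\quad W=\sqrt{W_1W_2},\quad h=\tfrac12\ln\frac{u_2}{u_1},\quad d=\tfrac12\ln\frac{W_2}{W_1},\quad q=h+d .
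\]
Then $u_2-u_1=2G\sinh h$ and
\[
\ep h'=W\sinh d+\tfrac12(B_2-B_1),\qquad Wq'=G\sinh(h-d)+\sinh d .
\]
Let $X=\cosh q-\cosh h$ and $\omega=\exp\int_0^s(\frac W\ep-\frac1W)$. The addition formulas give
\begin{align*}
\frac{(\omega X)'}{\omega}={}&\frac GW\sinh^2h-\frac{(u_2-u_1)(B_2-B_1)}{4\ep G}\\
&+\frac{\cosh d-1}W\Big[\cosh q+\frac{W^2}\ep\cosh h-G(1+\cosh d)\Big].
\end{align*}
By Lemma \ref{Abounds}, $\cosh d\le2/\sqrt3$ and $G(1+\cosh d)\le4W\le1+4W^2$. So the bracket is nonnegative. The weight $\Psi=\omega/G$ satisfies
\[
\frac{\ep\Psi'}\Psi=1-\frac{B_1+B_2}2-\frac\ep W-\frac12\big(\sqrt{W_2}-\sqrt{W_1}\big)^2\in[0.18,1.18]\subset[0,2\tau].
\]
We may therefore apply \eqref{pass} to $w_2-w_1$ with $\nu=\Psi'/\Psi$. We obtain
\begin{equation}\label{mono}
\Phi'\ge\frac{\omega G}W\sinh^2h,\qquad\text{where}\quad \Phi=\omega X+\frac g{4\ep}\Psi\,\Pi(y_2-y_1,z_2-z_1).
\end{equation}

At $-\infty$ the functions $h,q$ are bounded and $\Psi,\omega\to0$, so $\Phi\to0$. We show that $\Phi\to0$ at $+\infty$ too. Note that $\al>\tau/\ep>\rho$.

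Let $\ep<\frac14$. The difference $w_2-w_1$ solves a linear system whose matrix converges exponentially to the Jacobian at the origin. By our normalization it has no $e^{-m_1s}$ component. Hence it is $O(e^{-\gamma s})$ for some $\gamma>\rho$, and $h,q=O(e^{(m_1-\gamma)s})$. Since $\omega=e^{(m_2-m_1+o(1))s}$ and $m_1+m_2=2\rho$, both terms of $\Phi$ tend to $0$.

Let $\ep=\frac14$. By Lemma \ref{decay}, $h=O(s^{-1})$, $d=O(s^{-2})$ and $\omega=O(s^2)$, so $\omega X=O(s^{-1})$. Moreover $\Psi=O(se^{2s})$ and $w_i=O(se^{-2s})$. Again $\Phi\to0$.

Now \eqref{mono} forces $h\equiv0$, that is, $w_1=w_2$.
\end{proof}

\subsection{Proof of Theorem B}

For $0\le\ep_0\le\frac14$, consider the Fisher--KPP system $\ep_0u'=p-u$, $p'=u(u-1)$. It is classical that its bounded solutions with $u\ge0$ are $(0,0)$, $(1,1)$ and the translates of a single solution $(\phi,\psi)$ from $(1,1)$ to $(0,0)$, for which $0<\phi<1$. We fix $\psi(0)=\frac12$.

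\begin{proof}[Proof of Theorem B]
In Steps 1--3 we take any sequence of parameters with $g_n\sqrt{1+\ell_n}\to0$ and $\ep_n\to\ep_0$. A property that holds for large $n$ along every such sequence holds whenever $g\sqrt{1+\ell}\le\delta_0$, for some absolute $\delta_0$.

\smallskip
\noindent{\bf Step 1.} \emph{Fronts converge to $(\phi,\psi)$.}
Let $w_n\not\equiv0$ be admissible. By Lemma \ref{bounds}(2), $u_n\le2$ for large $n$, $B_n\to0$ uniformly, and the $p_n$ are uniformly bounded and Lipschitz. Also
\[
u_n(s)=\int_0^\infty e^{-t}(p_n+u_nB_n)(s-\ep_nt)\,dt .
\]
So any sequence of translates of $(u_n,p_n)$ subconverges locally uniformly to a Fisher--KPP solution. Since $\sup u_n\ge1$, we get
\begin{equation}\label{half}
\sup p_n>\tfrac12\quad\text{for large }n.
\end{equation}
In the same way, $p_n'<0$ wherever $p_n=\frac12$.

If the $w_n$ are fronts, $p_n$ thus crosses $\frac12$ exactly once, say at $s=0$. Translates by $s_n\to+\infty$ have limits with $p\le\frac12$, which must be $(0,0)$. Translates by $s_n\to-\infty$ have the limit $(1,1)$. Hence $(u_n,p_n)\to(\phi,\psi)$ uniformly on $\R$.

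\smallskip
\noindent{\bf Step 2.} \emph{A linear estimate.}
Let $(d_n,q_n)$ be bounded solutions of
\[
\ep_nd_n'=q_n-d_n+f_n,\qquad q_n'=(2\bar u_n-1)d_n,\qquad \|f_n\|_\infty\le Cg_n\|d_n\|_\infty .
\]
Suppose that either $\bar u_n\to1$ uniformly, or $\bar u_n\to\phi$ uniformly and $q_n(0)=0$. We claim that $d_n=0$ for large $n$.

We have $\|d_n\|_\infty\le2\|q_n\|_\infty$. If the claim fails, normalize $\|q_n\|_\infty=1$ and choose $s_n$ with $|q_n(s_n)|\ge\frac12$. Pass to the limit as in Step 1, after translating by $s_n$ if $|s_n|\to\infty$. We obtain a nonzero bounded solution of $\ep_0d'=q-d$, $q'=(2\bar u-1)d$, where either $\bar u\in\{0,1\}$, or $\bar u=\phi$ and $q(0)=0$.

The first case is impossible, because $\ep_0m^2+m\pm1$ has no purely imaginary root. In the second case, the solutions bounded at $-\infty$ are the multiples of $(\phi',\psi')$, and $\psi'(0)\ne0$. This proves the claim.

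\smallskip
\noindent{\bf Step 3.} \emph{Consequences.}
By \eqref{av}, the difference of two admissible solutions satisfies the system of Step 2, with $\bar u_n$ the mean of their $u$-components. Hence there is at most one front. Comparing $E$ with any limit of translates of the front at $-\infty$ shows that the front is connecting. Step 2 also applies to the variational equation along the front, and shows that its bounded solutions are the multiples of $w'$.

\smallskip
\noindent{\bf Step 4.} \emph{Existence.}
Fix $\al,\ell$ and $\ep<\frac14$. Let $I$ be the set of $g\in[0,\delta_0/\sqrt{1+\ell}\,]$ for which a front exists. Then $0\in I$. A limit of normalized fronts is admissible, with $p(0)=\frac12$ and $p\le\frac12$ for $s\ge0$. By \eqref{half} its $\omega$-limit set is $\{0\}$. So $I$ is closed.

The characteristic equation at $E$ is
\[
(\ep m^2+m-1)(m+\al)(m-\ell)+g(\al+\ell)m^2=0 .
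\]
It does not have the root $0$. At $m=i\sigma$, $\sigma\neq0$, the imaginary part of the left side is
\[
-\sigma\big[\al\ell+\sigma^2+(\al-\ell)(1+\ep\sigma^2)\big]\ne0 .
\]
So $E$ is hyperbolic and, as for $g=0$, its unstable manifold has dimension two. By Step 3 this manifold meets the three-dimensional stable manifold of the origin transversally along the front. The heteroclinic orbit therefore persists, uniformly on $\R$, under small changes of $g$.

By \eqref{W}, the interval $\frac12\le W\le2$ is forward invariant near the origin. By Lemma \ref{decay} the front enters its interior, and then so does the perturbed orbit. The perturbed orbit thus has $u>0$, and $I$ is open. This proves existence for $\ep<\frac14$. The closedness argument, applied as $\ep\uparrow\frac14$, gives the remaining case.
\end{proof}

\section{Limit systems for large speeds}

In this section and the next, $a,b,\tau>0$ are fixed and the parameters are $k$ and $\ep$. The number $\mu=\ep\al$ solves $\mu(\mu-\tau)=\ep/a$, and $\ell=1/(a\mu)$, $g=k/(a(\mu+\ep\ell))$. These quantities are smooth up to $\ep=0$, where
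\begin{equation}\label{lim}
\mu=\tau,\qquad \ell=1/\theta,\qquad g=k/\theta .
\end{equation}
So \eqref{S} is a slow-fast system with fast variables $(u,y)$. In the two limit systems below the coefficients have the values \eqref{lim}.

The \emph{layer system}, in which $\xi=s/\ep$ and $p,z$ are frozen, is
\begin{equation}\label{layer}
u_\xi=p-u(1+gy-gz),\qquad y_\xi=\tau(u-y).
\end{equation}
Let $u^*(p,z)$ be the larger root of $gu^2+(1-gz)u=p$. It is smooth where $D:=1-B+gu^*>0$, with $B=g(z-u^*)$. The Jacobian of \eqref{layer} at $(u^*,u^*)$ has trace $B-1-\tau$ and determinant $\tau D$. This equilibrium is therefore linearly stable when
\begin{equation}\label{stable}
D>0\quad\text{and}\quad B<1+\tau .
\end{equation}

The \emph{reduced system} is
\begin{equation}\label{red}
p'=u^*(u^*-1),\qquad z'=\ell(z-u^*).
\end{equation}
In the coordinates $(u,B)=(u^*,g(z-u^*))$, and with $ds=\theta D\,dt$, it becomes \eqref{planar}. We identify the two descriptions. Note that $p=u(1-B)$, and that $E$ corresponds to the hyperbolic source $(1,0)$ of \eqref{planar}.

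\begin{lem}\label{fast}
Let $z\ge0$.
\begin{itemize}
\item[(1)] If $p>0$, or if $p=0$ and $gz>1$, then every solution of \eqref{layer} with $u(0)>0$ keeps $u>0$ and tends to $(u^*,u^*)$.
\item[(2)] Let $p>0$ or $gz<1$. If \eqref{layer} has a solution bounded on $\R$ with $u,y\ge0$, then $p\ge0$ and that solution is $(u^*,u^*)$.
\end{itemize}
\end{lem}

\begin{proof}
Under the hypothesis of (1), $u^*>0$. The function $L=u-u^*-u^*\ln\frac u{u^*}+\frac g{2\tau}(y-u^*)^2$ is proper on $\{u>0\}$, and
\[
L_\xi=-\frac{p(u-u^*)^2}{uu^*}-g(y-u^*)^2 .
\]
LaSalle's principle gives (1).

If $p>0$, a solution as in (2) has $\inf u>0$, because $u_\xi\ge p/2$ when $u$ is small. Then $L\to0$ at $-\infty$, so $L\equiv0$. If $p\le0$ and $gz<1$, the inequality $u_\xi\le p-(1-gz)u$ forces $p=0$ and $u=y=0=u^*$.
\end{proof}

\begin{lem}\label{slow}
\begin{itemize}
\item[(1)] $1<k_0<\infty$. For $k<k_0$, the orbit $\Gamma_k$ lies in $\{B<1\}$ and tends to $(1,0)$ as $t\to-\infty$.
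\item[(2)] Let $\theta<1$. Then $k_0>6$. For $k>k_0$, the last point of $\Gamma_k$ on the line $B=1$ exists and has $u>1$.
\item[(3)] Let $\theta<1$. There is $k_1>k_0$, with $k_1\ge\frac92(1+\tau)^2$, such that for $k<k_1$ the orbit $\Gamma_k$ tends to $(1,0)$ as $t\to-\infty$ and its closure satisfies \eqref{stable}.
\end{itemize}
\end{lem}

\begin{proof}
(1) The function $M=(u-1)^2+B^2/k$ satisfies
\[
\dot M=2\theta u(u-1)^2+\frac2kB^2(1-B).
\]
Follow $\Gamma_k$ backward from the origin. While $B\le1$, $M$ decreases from the value $1$. If this lasts forever, the orbit tends to $(1,0)$ by LaSalle's principle. On the line $B=1$ we have $\dot B=ku(1-u)$. So there are three cases:
\begin{itemize}
\item[(I)] $\Gamma_k\subset\{B<1\}$;
\item[(II)] the backward orbit first meets $B=1$ at $(1,1)$;
\item[(III)] it first meets $B=1$ at a point with $u>1$, transversally.
\end{itemize}
In case (II), $B$ has a nondegenerate maximum at $(1,1)$. At all earlier times $M<1/k$ and $B<1$, so the orbit again comes from $(1,0)$. Cases (I) and (III) are open in $k$. Since $B^2<k$ when $M<1$, case (I) holds for $k\le1$. Thus $k_0>1$.

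Suppose that (I) held along a sequence $k\to\infty$. Put $B=\sqrt k\,\tilde B$, use the time $\sqrt k\,t$, and start at the point of $\Gamma_k$ where $M=\frac14$. In the limit we get a nonconstant backward orbit of
\[
\dot u=u\tilde B,\qquad \dot{\tilde B}=-\tilde B^2+u(1-u)
\]
in $\{(u-1)^2+\tilde B^2\le\frac14,\ \tilde B\le0\}$. As $u$ is monotone, this orbit tends to $(1,0)$. But $\frac12u^2\tilde B^2+\frac14u^4-\frac13u^3$ is conserved and has a strict minimum there. This contradiction shows that $k_0<\infty$.

(2) Let $\theta<1$ and $H=\frac1{2k}u^2B^2+\frac14u^4-\frac13u^3$. Then
\[
k\dot H=uQ,\qquad Q:=u\big[(1-\theta+\theta u)B^2+\theta ku(u-1)^2\big]\ge0 .
\]
Hence $H<0$ on $\Gamma_k$. By LaSalle's principle $\Gamma_k$ comes from $(1,0)$ for every $k$, and along it
\begin{equation}\label{H}
B^2<k\Big(\frac23u-\frac12u^2\Big)\le\frac{2k}9 .
\end{equation}
By openness, case (II) holds at $k_0$. So \eqref{H} gives $k_0>6$.

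Parametrize $\Gamma_k$ smoothly in $(t,k)$ and set $N=\dot u\,(\partial_kB-\frac B{2k})-\dot B\,\partial_ku$. Differentiating \eqref{planar} gives
\[
\dot N=(1-\theta+2\theta u-B)N-\frac Q{2k}.
\]
As $t\to\infty$ we have $N\to0$, and the coefficient of $N$ tends to $1-\theta>0$. Integrating from $+\infty$ yields $N>0$.

At $(1,1)$ we have $\dot u=1$ and $\dot B=0$, so $\partial_kB>0$ there. Every value of $k$ of type (II) therefore has values of type (I) immediately to its left and of type (III) immediately to its right. It follows that $k_0$ is the only such value, and that (III) holds for all $k>k_0$.

(3) By \eqref{H} and $g>k$, we have $D>1-B+\frac32B^2>0$ on $\Gamma_k$. Let $k_1=\inf\{k:\sup_{\Gamma_k}B\ge1+\tau\}$. This supremum is continuous in $k$ and is at most $1$ for $k\le k_0$, so $k_1>k_0$. The other bound follows from \eqref{H}.
\end{proof}

We will use the theorems of Tikhonov and Fenichel in the following form (see \cite[Chapter 11]{Kh} and \cite{Fe,Jo}).

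\begin{prop}\label{TF}
Fix $k$, and let $\Omega$ be a compact set in the $(p,z)$-plane on which \eqref{stable} holds.
\begin{itemize}
\item[(T)] Let $\ep_n\to0$ and let $w_n$ solve \eqref{S} with $w_n(0)\to w^0$. Suppose that the solution $(p,z)$ of \eqref{red} from $(p^0,z^0)$ stays in the interior of $\Omega$ on $[0,T]$. Suppose also that the solution $(\hat u,\hat y)$ of \eqref{layer} determined by $w^0$ tends to $u^*(p^0,z^0)(1,1)$. Then, uniformly on $[0,T]$, $(p_n,z_n)\to(p,z)$ and
\[
(u_n,y_n)(s)=(\hat u,\hat y)(s/\ep_n)+\big[u^*(p(s),z(s))-u^*(p^0,z^0)\big](1,1)+o(1).
\]
\item[(F)] There is $\eta_0>0$ such that, for small $\ep$, system \eqref{S} has a locally invariant graph $\mathcal M_\ep$ over $\Omega$ containing every solution with $(p,z)\in\Omega$ and $|u-u^*|+|y-u^*|\le\eta_0$ for all $s\in\R$. As $\ep\to0$, this graph converges in $C^1$ to $\{u=y=u^*\}$. These statements are locally uniform in $k$.
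\end{itemize}
\end{prop}

\section{Traveling wave solutions with large speeds}

In this section we prove Theorem C.

\subsection{Proof of Theorem C(1)}

Small values of $k$ are covered by \eqref{smallk}. It therefore suffices to prove the assertion for large $n$ along any sequence $\ep_n\to0$, $k_n\to k\in(0,k_0)$. By Lemma \ref{slow}(1), the closure of $\Gamma_k$ has a compact neighborhood $\Omega\subset\{p>0\}\cup\{gz<1\}$ on which \eqref{stable} holds.

\smallskip
\noindent{\bf Step 1.} \emph{$\mathcal M_{\ep_n}$ contains exactly one front.}
This graph contains $0$ and $E$, and its vector field converges in $C^1$ to that of \eqref{red}. So the origin is a saddle on it. Near the origin, one branch of the stable manifold has $u>0$ and the other has $u<0$. Followed backward, the first branch stays close to $\Gamma_k$, keeps $u>0$, and tends to the source $E$. It is a connecting front.

\smallskip
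\noindent{\bf Step 2.} \emph{Every front lies on $\mathcal M_{\ep_n}$.}
Let $w_n$ be fronts. They are uniformly bounded by Lemma \ref{bounds}(3). If $(p_n,z_n)(s_n)\in\Omega$, then $w_n(s_n+\ep_n\xi)$ subconverges to a bounded nonnegative solution of \eqref{layer} on $\R$. By Lemma \ref{fast}(2),
\begin{equation}\label{close}
|u_n-u^*|+|y_n-u^*|+\max\{-p_n,0\}\to0\quad\text{uniformly on }\{s:(p_n,z_n)(s)\in\Omega\}.
\end{equation}
Thus $(p_n,z_n)$ solves \eqref{red} with a uniformly vanishing error while it is in $\Omega$.

Take a small closed disc around the origin, interior to $\Omega$, in which $u^*<\frac12$ and every forward orbit of \eqref{red} that stays in the disc tends to $0$. By Lemma \ref{bounds}(1) and \eqref{close}, $(p_n,z_n)$ does not stay in the disc for all $s$. Translate so that $s=0$ is its last time on the boundary.

On $[0,\infty)$ a subsequence converges to a solution of \eqref{red} that stays in the disc and has $p\ge0$. This solution lies on $\Gamma_k$. By Gronwall's inequality, the convergence to $\Gamma_k$ extends to every interval $[-T,0]$.

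Choose a small ellipse in $\Omega$ around the source, on whose boundary the field \eqref{red} points strictly outward. For $T$ and then $n$ large, $(p_n,z_n)(-T)$ is inside it. By \eqref{close} it remains inside for $s\le-T$. So $(p_n,z_n)\in\Omega$ on all of $\R$. Now \eqref{close} and Proposition \ref{TF}(F) show that $w_n$ lies on $\mathcal M_{\ep_n}$. \qed

\subsection{Proof of Theorem C(2) and (3)}

Let $\theta<1$ and $k>k_0$. We show that orbits which pass very close to the origin can produce a new pulse and then return. Throughout, $\ep$ is small, so that $\ell>1$.

By Lemma \ref{slow}(2), $\Gamma_k$ ends with an arc $\Gamma^+$ in $\{p>0\}$ that runs from a point $(0,z_*)$ to the origin, where $z_*>1+\theta/k$. Condition \eqref{stable} holds on the closure of $\Gamma^+$. Put $h=\theta/(4k)$. Choose $\delta\in(0,h/4]$ so small that $\Gamma^+$ meets the rectangle $\{0<p\le\delta,\ 0\le z\le h\}$ only in its final piece, a graph over $p$ with $0<z<h$. Let $(\delta,z_\delta)$ be the first point of that piece.

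Choose $z_\pm$ close to $z_*$, with $1+\theta/k<z_-<z_*<z_+$. For $\zeta\in[z_-,z_+]$, the orbit of \eqref{red} from $(0,\zeta)$ follows $\Gamma^+$ and enters the rectangle transversally at a point $(\delta,P(\zeta))$. The map $P$ is continuous and injective, and $P(z_*)=z_\delta$. Fix a short compact interval $J$ that has $z_\delta$ in its interior and lies in the interior of the range of $P$. Define
\[
\mathcal B=\{0\le p\le\delta,\ \ 0\le z\le h,\ \ \tfrac p2\le u\le2p,\ \ 0\le y\le3p\},\qquad \Sigma=\mathcal B\cap\{p=\delta,\ z\in J\}.
\]
A \emph{crossing path} is a continuous map $\gamma:[0,1]\to\Sigma$ whose $z$-component goes from $\min J$ to $\max J$.

\begin{lem}\label{box}
There is $\eta_1>0$ with the following property. For small $\ep$ and every crossing path $\gamma$, there is $t_0<1$ such that the forward orbit of $\gamma(t_0)$ stays in $\mathcal B$, and for $t>t_0$ the orbit of $\gamma(t)$ leaves $\mathcal B$ through $z=h$. The exit time and the value $\eta(t)>0$ of $p$ at the exit are continuous on $(t_0,1]$, with $\eta(t_0+)=0$ and $\eta(1)\ge\eta_1$.
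\end{lem}

\begin{proof}
In $\mathcal B$ we have $|B|\le\frac13$ and
\begin{equation}\label{pdec}
-2p\le p'\le-p/4 .
\end{equation}
For $p>0$, the ratios $\sigma=u/p$ and $Y=y/p$ satisfy
\[
\ep\sigma'=1-\sigma(1-B)+\ep\sigma^2(1-u),\qquad \ep Y'=\mu(\sigma-Y)+\ep\sigma(1-u)Y .
\]
So the bounds $\frac12\le\sigma\le2$ and $0\le Y\le3$ are preserved. An orbit with $p>0$ can thus leave $\mathcal B$ only through $z=0$ or $z=h$, and both exits are transversal.

An orbit of \eqref{red} from $(\delta,z)$ with $z\in J\setminus\{z_\delta\}$ can neither cross $\Gamma^+$ nor tend to the origin. It leaves the rectangle through $z=0$ if $z<z_\delta$, and through $z=h$ if $z>z_\delta$. By Lemma \ref{fast}(1) and Proposition \ref{TF}(T), the orbit of $\gamma(0)$ leaves through $z=0$, and that of $\gamma(1)$ leaves through $z=h$ with $p\ge\eta_1$.

Let $t_0$ be the largest $t$ whose orbit does not leave through $z=h$. Both kinds of exit are open conditions, so this orbit stays in $\mathcal B$. The exit time tends to infinity as $t\downarrow t_0$, and \eqref{pdec} gives $\eta(t_0+)=0$.
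\end{proof}

The next lemma shows that a very small density stays positive while $B$ passes through $1$, and then grows again. The hypothesis $\theta<1$ is essential to its proof.

\begin{lem}\label{ignite}
There are $A>0$ and $u_0\in(0,h/2]$ such that the following holds for small $\ep$. Let $w(0)\in\mathcal B$, $z(0)=h$ and $p(0)=\eta\in(0,e^{-A/\ep}]$. Then $u$ stays positive until it first reaches $u_0$, at a finite time $T$, and
\[
u'(T)>0,\qquad 0\le y(T)\le u_0,\qquad |p(T)|\le C\ep,\qquad T\le2\ln\frac{z(T)}h .
\]
Moreover, $z(T)<z_-$ if $\eta=e^{-A/\ep}$. For fixed $\ep$, $z(T)\to\infty$ uniformly as $\eta\to0$.
\end{lem}

\begin{proof}
Fix $\beta\in(\theta,1)$ and $r_0>0$ with $r_0^2<(1-\beta)\theta/50$. Let $A=2r_0^2$, and take $u_0\le h/2$ so small that $gu_0\le(1-\beta)r_0/2$. Put $r=gz-1$; its initial value is close to $-\frac34$. We work on the maximal interval on which $0<u<u_0$. There $p\le\eta$, $0\le y\le u_0$ and
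\begin{equation}\label{r}
\tfrac\ell2(1+r)\le r'\le\ell(1+r).
\end{equation}
In particular $s\le2\ln(z/h)$.

\smallskip
\noindent{\bf Step 1.} \emph{An upper bound.}
We have $\ep u'\le\eta+r_+u$, and $\int_0^sr_+\le r_+(s)^2$ by \eqref{r}. Hence
\begin{equation}\label{up}
u(s)\le\eta\,(2+s/\ep)\exp\big(r_+(s)^2/\ep\big).
\end{equation}
It follows that $u,y\le\ep$ as long as $r\le r_0$.

\smallskip
\noindent{\bf Step 2.} \emph{A barrier for $W$.}
Equations \eqref{W} read
\[
\ep u'/u=W+r-gy,\qquad W'=u-1-W(W+r-gy)/\ep .
\]
The bound $W\le2$ is clearly preserved. Let $f(r)=\beta r/(1+r^2)$ and $F=W+f(r)$. Initially $F>0$, since $W\ge\frac12>|f|$. At a zero of $F$,
\[
F'=u-1+f'(r)r'+f(r)\big(r-f(r)-gy\big)/\ep .
\]
If $r\le r_0$, Step 1 and $r'=\ell(1+r-gu)$ give
\[
F'\ge\beta\ell-1-C(|r|+\ep)+\frac{\beta(1-\beta)r^2}{2\ep}.
\]
This is positive for small $\ep$, because $\beta\ell\to\beta/\theta>1$. If $r\ge r_0$, then $r-f(r)-gy\ge(1-\beta)r/2$ and $f'(r)r'$ is bounded, so again $F'>0$.

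Therefore $-f(r)<W\le2$ throughout. In particular $u$ cannot reach $0$, and
\begin{equation}\label{grow}
\ep u'/u\ge(1-\beta)r/2\qquad\text{for }r\ge r_0 .
\end{equation}
So $T$ is finite and $u'(T)>0$. By Step 1 and \eqref{grow}, $|p(T)|\le\eta+\int_0^Tu\le C\ep$. By \eqref{up}, $z(T)\to\infty$ as $\eta\to0$.

\smallskip
\noindent{\bf Step 3.} \emph{The case $\eta=e^{-A/\ep}$.}
While $r\le-r_0$ we have $W\ge\beta r_0/2$, so $p'/p\ge-2/(\beta r_0)$. Thus $u\ge p/2\ge\eta/C$ when $r=-r_0$. For $|r|\le r_0$ we have $\ep u'/u\ge\min\{r,0\}-g\ep$. If $r$ reached $1$ by time $T$, then \eqref{r} and \eqref{grow} would give, at that moment,
\[
\ep\ln u\ge-A-2r_0^2+\frac{3(1-\beta)}{32\ell}-C\ep>0 .
\]
This contradicts $u\le u_0$. Hence $z(T)<2/g<z_-$.
\end{proof}

\begin{lem}\label{return}
For each small $\ep$ there are $T_0>0$, $u_1>1$ and a compact set $K\subset\R^4$ with the following property. Every crossing path has a subpath that the flow carries onto a crossing path, in a time that depends continuously on the point and is at most $T_0$. Each of these orbit segments lies in $K\cap\{u>0\}$ and contains a point with $u\ge u_1$.
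\end{lem}

\begin{proof}
In the notation of Lemma \ref{box}, let $t_1$ be the first $t>t_0$ with $\eta(t)=e^{-A/\ep}$. Lemma \ref{ignite} applies for $t\in(t_0,t_1]$. Since $u'(T)>0$, the point at which $u$ reaches $u_0$ depends continuously on $t$. Its $z$-component $\zeta(t)$ tends to $\infty$ as $t\downarrow t_0$, and $\zeta(t_1)<z_-$.

Restrict $t$ to an interval on which $\zeta$ stays in $[z_-,z_+]$ and goes from $z_+$ to $z_-$. On it $\eta(t)$ has a positive lower bound depending only on $\ep$. By \eqref{pdec} and Lemma \ref{ignite}, the time used so far is bounded independently of the path.

At these points $u=u_0$, $0\le y\le u_0$, $p=O(\ep)$ and $gz>1$. Lemma \ref{fast}(1) and Proposition \ref{TF}(T) apply, uniformly by compactness. The orbits keep $u>0$ and jump to $u=\zeta(t)-\theta/k+o(1)$, which exceeds a fixed $u_1>1$. They then follow \eqref{red} and cross $p=\delta$ transversally at $z=P(\zeta(t))+o(1)$.

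In the rectangle, $u^*/p\in[\frac89,\frac43]$. So the arrival points lie in $\mathcal B$. They form a continuous path whose $z$-component passes across $J$. A subpath of it, reversed if necessary, is a crossing path.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
Fix a small $\ep$ and a crossing path $\gamma$. Apply Lemma \ref{return} $n$ times and then Lemma \ref{box}. We obtain a point of $\gamma$ whose forward orbit $w_n$ has the following properties:
\begin{itemize}
\item it lies in $(K\cup\mathcal B)\cap\{u>0\}$;
\item it visits $\Sigma$ at times $0=s_0<s_1<\dots<s_n$, with $s_{j+1}-s_j\le T_0$, and reaches $u\ge u_1$ between consecutive visits;
\item it stays in $\mathcal B$ after $s_n$, and so tends to $0$ by \eqref{pdec}.
\end{itemize}
Since $u\le\frac12$ on $\Sigma$ and $K$ is compact, the gaps $s_{j+1}-s_j$ are also bounded below.

A subsequence of $w_n(s_n+\cdot)$ converges to an admissible solution $w$ with $w(0)\in\Sigma$ and $w(s)\in\mathcal B$ for $s\ge0$. This is a front. In every subinterval of $(-\infty,0]$ of length $2T_0$, it visits $\Sigma$ and reaches $u\ge u_1$. Hence $\liminf u\le\frac12$ and $\limsup u>1$ at $-\infty$.

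Every limit of translates of $w$ at $-\infty$ is admissible and meets $\Sigma$, so its $u$-component vanishes nowhere. Hence $\liminf_{s\to-\infty}u>0$.
\end{proof}

\begin{proof}[Proof of Theorem C(3)]
Let $k_0<k<k_1$. By Lemma \ref{slow}(3), Proposition \ref{TF}(F) applies on a neighborhood $\Omega$ of the closure of $\Gamma_k$. Take $J$ so short that the backward orbits of \eqref{red} from $\{\delta\}\times J$ stay in the interior of $\Omega$, keep $u^*>0$, and tend to the source.

For small $\ep$, the part of $\mathcal M_\ep$ over $\{\delta\}\times J$ is then a crossing path whose backward orbits keep $u>0$ and tend to $E$. For this path, each of the orbits $w_n$ constructed above is a connecting front. It passes from $\{u\le\frac12\}$ to $\{u\ge1\}$ at least $n$ times. For any connecting front, the number of such passages is finite and invariant under translation. So infinitely many of the $w_n$ are distinct.
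\end{proof}

\end{document}
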